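\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A short proof of complete hyperbolicity]{A short proof of complete hyperbolicity for strictly pseudoconvex domains in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gaussier and Sukhov that a strictly pseudoconvex domain in a Riemannian manifold is complete Kobayashi hyperbolic. It rests on the Gauss equation and on Green's formula in the unit disc, and it gives explicit lower bounds for the Kobayashi-Royden metric. We also give a direct proof of their localization principle.
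\end{abstract}

\maketitle

\section{Introduction}

Following a suggestion of M. Gromov \cite{Gr}, one can define a Kobayashi metric on a Riemannian manifold by letting conformal harmonic discs play the role of holomorphic ones. This was carried out in $\R^n$ by F. Forstneri\v c and D. Kalaj \cite{Fo-Ka} and by B. Drinovec Drnov\v sek and F. Forstneri\v c \cite{Dr-Fo}, and in general by H. Gaussier and A. Sukhov \cite{Ga-Su1}. In \cite[Theorem 4.1]{Ga-Su2}, Gaussier and Sukhov proved that a relatively compact domain with a strictly minimal plurisubharmonic defining function $\rho$ of class $C^2$ is complete hyperbolic. The Euclidean case is due to \cite{Dr-Fo}. Both proofs follow the method of S. Ivashkovich and J.-P. Rosay \cite{Iv-Ro}, as does the recent work of K. Poirot \cite{Po} on totally geodesic hypersurfaces. In \cite{Ga-Su2} one constructs minimal plurisubharmonic functions with logarithmic poles and uses them to confine a disc to a chart near a boundary point. One then bounds the size of the disc, applies an interior gradient estimate for harmonic maps, and finally estimates the normal coordinate of the disc.

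The purpose of this note is to prove the theorem with no localization of discs and no gradient estimate for harmonic maps. Let $u$ be a conformal harmonic disc in the domain, with conformal factor $\lambda$. By the Gauss equation, $\lambda e^{A\rho\circ u}$ is subharmonic for a constant $A$ independent of $u$. Thus \emph{the Laplacian of $\rho\circ u$ is comparable to a subharmonic function}. Green's formula then bounds both $\lambda(0)$ and $|\nabla(\rho\circ u)(0)|$ by a multiple of $|\rho(u(0))|$. The first bound gives hyperbolicity and the second gives completeness. The details are in Section 3.

Both tools have precedents. Compensating curvature by a convex or plurisubharmonic weight is a classical device in complex geometry and in the theory of harmonic maps, see for instance R.E. Greene and H. Wu \cite{Gr-Wu} and S.Y. Cheng \cite{Ch}. A logarithmic potential appears in the last step of \cite{Iv-Ro, Ga-Su2}. Closer to our argument, A. Edigarian \cite[Remark 2.7]{Ed} compares Green's formula with its derivative at the origin in order to estimate superharmonic polynomials, with a constant depending on the degree. Our contribution is the observation that, for minimal discs, the weighted conformal factor makes this comparison uniform on the whole disc, so that the preliminary steps can be omitted.

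The localization principle \cite[Theorem 3.1]{Ga-Su2} is therefore not needed for complete hyperbolicity. Since it is of independent interest, we show in Section 4 that it follows from a single application of an argument of N. Sibony \cite{Si}.

\section{Preliminaries}

In what follows $(M,g)$ is a connected smooth Riemannian manifold of dimension $n\ge 2$, with distance $d_g$ and norm $|\cdot|_g$. We write $\zeta=\xi+i\eta$ for the coordinate on the unit disc $\D\subset\C$, $\Delta$ for the Euclidean Laplacian, $dm$ for the area element, and $\B^n$ for the unit ball of $\R^n$.

\subsection{Conformal harmonic discs and the Kobayashi metric}

By a \emph{disc} in a domain $D\subset M$ we mean a conformal harmonic immersion $u:\D\to D$. Thus $u^*g=\lambda|d\zeta|^2$ for a smooth function $\lambda>0$, the conformal factor of $u$, and $u$ is a minimal immersion. We need two textbook formulas, see \cite{Jo}.

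First, since $u$ is harmonic, the chain rule gives for every function $f$ of class $C^2$
\begin{equation}\label{chain}
\Delta(f\circ u)=\Hess f(u_\xi,u_\xi)+\Hess f(u_\eta,u_\eta).
\end{equation}

Second, the metric $\lambda|d\zeta|^2$ has curvature $-\Delta\log\lambda/(2\lambda)$. The second fundamental form $\mathrm{II}$ of $u$ is trace free, so by the Gauss equation this curvature equals the sectional curvature of $g$ on the tangent plane minus $\frac12|\mathrm{II}|^2$. Hence, if the sectional curvature of $g$ is at most $\kappa$ on $D$, then
\begin{equation}\label{gauss}
\Delta\log\lambda\ge-2\kappa\lambda.
\end{equation}

The Kobayashi-Royden pseudometric of $D$ is given by $F_D(p,0)=0$ and, for $X\in T_pM\setminus\{0\}$, by
$$
F_D(p,X)=\inf\{\alpha>0:\ \text{there is a disc $u$ in $D$ with } u(0)=p,\ u_\xi(0)=X/\alpha\}.
$$
We use only the basic properties that come with this definition \cite[Lemma 3.2, Theorems 3.3 and 4.1]{Ga-Su1}. The function $F_D$ is upper semicontinuous, and $F_D(p,X)\le C_K|X|_g$ for $p$ in any compact set $K\subset D$. The Kobayashi pseudodistance $d_D(p,q)$ equals the infimum of $\int_0^1F_D(\gamma,\dot\gamma)\,dt$ over piecewise smooth paths $\gamma$ from $p$ to $q$ in $D$. In particular, $d_D(p_k,p)\to0$ whenever $p_k\to p\in D$. The domain $D$ is \emph{complete hyperbolic} if $d_D$ is a distance and $(D,d_D)$ is complete.

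\subsection{MPSH functions}

An upper semicontinuous function $\rho$ is \emph{minimal plurisubharmonic} (MPSH) if $\rho\circ u$ is subharmonic for every disc $u$ in its domain. It is \emph{strictly MPSH} if for each point $p$ there is $\varepsilon_p>0$ such that $\rho-\varepsilon_p|x|^2$ is MPSH near $p$, where $x$ are normal coordinates centered at $p$.

Let $\rho$ be strictly MPSH and of class $C^2$ near a compact set $K$. Then there are constants $0<a\le b$ such that every disc $u$ with values in $K$ satisfies
\begin{equation}\label{pinch}
a\lambda\le\Delta(\rho\circ u)\le b\lambda.
\end{equation}
Indeed, the upper bound follows from (\ref{chain}). For the lower bound, note that $\Hess|x|^2=2g$ at the center of normal coordinates. So each $p\in K$ has a neighborhood $V_p$ on which $\Hess|x|^2\ge g$ and $\rho-\varepsilon_p|x|^2$ is MPSH. By (\ref{chain}) we have $\Delta(\rho\circ u)\ge2\varepsilon_p\lambda$ on $u^{-1}(V_p)$, and finitely many $V_p$ cover $K$.

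\section{Boundary estimates and complete hyperbolicity}

The following statement contains Theorem 4.1 of \cite{Ga-Su2}. The assumption $d\rho\ne0$ on $b\Omega$, which is made there, is not needed.

\begin{thm}\label{main}
Let $\Omega$ be a relatively compact domain in $(M,g)$ of the form $\Omega=\{\rho<0\}$, where $\rho$ is strictly MPSH and of class $C^2$ near $\overline\Omega$. Then $\Omega$ is complete hyperbolic. Moreover, there is $c>0$ such that for all $p\in\Omega$ and $X\in T_pM$
\begin{equation}\label{estimate}
F_\Omega(p,X)\ge c\,\max\left\{\frac{|X|_g}{|\rho(p)|^{1/2}},\ \frac{|d\rho(p)X|}{|\rho(p)|}\right\}.
\end{equation}
\end{thm}

We first prove a Schwarz lemma for functions on the unit disc.

\begin{lemma}\label{schwarz}
Let $v,w\ge0$ be functions of class $C^2$ near $\overline\D$. Assume that $w$ is subharmonic and that $w\le-\Delta v\le Lw$ for a constant $L\ge1$. Then
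$$
w(0)\le4v(0)\qquad\text{and}\qquad|\nabla v(0)|\le8Lv(0).
$$
\end{lemma}

\begin{proof}
Green's formula reads
$$
v(z)=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\theta}-z|^2}\,v(e^{i\theta})\,d\theta
+\frac1{2\pi}\int_\D\log\left|\frac{1-z\overline\zeta}{z-\zeta}\right|\,(-\Delta v)(\zeta)\,dm(\zeta).
$$
Since $\Delta v$ is bounded, it can be differentiated once under the integral sign. At $z=0$ the two kernels equal $1$ and $\log(1/|\zeta|)$, and their gradients in $z$ have norms $2$ and $1/|\zeta|-|\zeta|$. Let $V\ge 0$ be the mean of $v$ on the unit circle and let $W(r)$ be the mean of $w$ on the circle $|\zeta|=r$. In polar coordinates we obtain
\begin{align}
v(0)&\ge V+\int_0^1W(r)\,r\log\frac1r\,dr,\label{value}\\
|\nabla v(0)|&\le2V+L\int_0^1W(r)(1-r^2)\,dr.\label{gradient}
\end{align}
As $w$ is subharmonic, $W$ is nondecreasing. In particular $W\ge w(0)$, and (\ref{value}) gives $v(0)\ge w(0)/4$. Next, substitute $r=s^2$ and use $W(s^2)\le W(s)$ and $1-s^4\le4\log(1/s)$:
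$$
\int_0^1W(r)(1-r^2)\,dr=2\int_0^1W(s^2)(1-s^4)\,s\,ds\le8\int_0^1W(s)\,s\log\frac1s\,ds.
$$
So the right hand side of (\ref{gradient}) is at most $8L$ times that of (\ref{value}).
\end{proof}

\noindent{\sl Proof of Theorem~\ref{main}.}
Let $a,b$ be the constants in (\ref{pinch}) for $K=\overline\Omega$, and let $\kappa\ge0$ be an upper bound for the sectional curvature on $\overline\Omega$. Put
$$
A=2\kappa/a,\qquad B=\max_{\overline\Omega}|\rho|,\qquad L=(b/a)e^{AB}.
$$

{\bf Step 1. The estimate of the metric.}
Let $u$ be a disc in $\Omega$ with $u(0)=p$, and set
$$
v=-\rho\circ u,\qquad w=a\lambda e^{A\rho\circ u}.
$$
By (\ref{gauss}) and (\ref{pinch}) we have $\Delta\log w\ge-2\kappa\lambda+Aa\lambda=0$, so $w$ is subharmonic. Since $-B\le\rho\circ u<0$, (\ref{pinch}) also gives
$$
w\le a\lambda\le-\Delta v\le b\lambda\le Lw.
$$
Apply Lemma~\ref{schwarz} to $v(t\zeta)$ and $t^2w(t\zeta)$ with $0<t<1$, and let $t\to1$. We get
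\begin{equation}\label{disc}
\lambda(0)\le\frac{4L}{b}\,|\rho(p)|,\qquad|\nabla(\rho\circ u)(0)|\le8L\,|\rho(p)|.
\end{equation}
If $u_\xi(0)=X/\alpha$, then $|X|_g=\alpha\lambda(0)^{1/2}$ and $|d\rho(p)X|\le\alpha|\nabla(\rho\circ u)(0)|$. Hence (\ref{estimate}) holds with $c=\min\{\sqrt{b/(4L)},\,1/(8L)\}$.

\medskip

{\bf Step 2. Completeness.}
Integrating (\ref{estimate}) along paths gives, for $p,q\in\Omega$,
$$
d_\Omega(p,q)\ge cB^{-1/2}d_g(p,q),\qquad d_\Omega(p,q)\ge c\left|\log\frac{\rho(p)}{\rho(q)}\right|.
$$
By the first inequality, $d_\Omega$ is a distance. By the second, a Cauchy sequence for $d_\Omega$ stays in $\overline\Omega\cap\{\rho\le-\delta\}$ for some $\delta>0$. This set is a compact subset of $\Omega$, so a subsequence converges to a point of $\Omega$ in the topology of $M$, and hence for $d_\Omega$. Being Cauchy, the whole sequence converges. This proves Theorem~\ref{main}. \qed

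\medskip

We add two remarks. First, Step 1 applies equally to branched discs, which are allowed in \cite{Dr-Fo, Fo-Ka}: the function $w\ge0$ is continuous, and subharmonic where it is positive, hence subharmonic on $\D$. Second, Step 1 does not use that $\rho$ vanishes on $b\Omega$. After subtracting a constant from $\rho$, it applies to any relatively compact domain with a strictly MPSH function of class $C^2$ near its closure. Composing with automorphisms of $\D$, we get $|u_\xi(\zeta)|_g\le C/(1-|\zeta|^2)$ for all discs in such a domain. This is the estimate on which the Fatou theorem of \cite[Section 5]{Ga-Su2} is based.

\begin{example}
For the Euclidean ball $\B^n$ and $\rho=|x|^2-1$ we can take $a=b=4$, $\kappa=0$ and $L=1$. Then (\ref{disc}) gives $F_{\B^n}(x,X)\ge|X|(1-|x|^2)^{-1/2}$. By the formula for $F_{\B^n}$ in \cite{Fo-Ka}, equality holds when $X$ is orthogonal to $x$.
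\end{example}

\section{The localization principle}

This section is independent of Section 3. We prove Theorem 3.1 of \cite{Ga-Su2}, in which $\rho$ is only upper semicontinuous and strictness is assumed in only one chart.

\begin{thm}\label{local}
Let $D$ be a domain in $M$, and let $x:U\to3\B^n$ be a normal chart of $M$, small enough that $\Hess|x|^2$ is positive definite on $U$. Let $\varepsilon,B>0$, and let $\rho<0$ be an MPSH function on $D$ such that $\rho-\varepsilon|x|^2$ is MPSH on $D\cap U$ and $|\rho|\le B$ on $D\cap x^{-1}(\B^n)$. Then
$$
F_D(q,X)\ge C\,|X|_g\,|\rho(q)|^{-1/2}\qquad\text{for } q\in D\cap x^{-1}(\B^n),\ X\in T_qM,
$$
where $C>0$ depends only on $\varepsilon$, $B$ and the metric in the chart.
\end{thm}

The method is that of Sibony \cite{Si}, used for minimal discs in \cite[Section 7]{Dr-Fo} and in \cite{Ga-Su2}. The only saving with respect to \cite{Ga-Su2} is that we use the test function on all of $D$. Then neither a preliminary estimate nor a localization of Kobayashi balls is required.

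\begin{proof}
Fix $q\in D\cap x^{-1}(\B^n)$ and put $s=d_g(q,\cdot)^2$. Below, the positive constants $r_0$, $C_1$, $C_2$, $A$ depend only on the metric in the chart. In normal coordinates $y$ at $q$ we have $s=|y|^2$, and the Christoffel symbols are $O(|y|)$, uniformly in $q$. So we can choose $r_0$ and $C_1$ such that $\{s\le r_0^2\}$ is a compact subset of $x^{-1}(2\B^n)$, near which $s$ is smooth and satisfies $|\nabla s|_g^2=4s$ and $|\Hess s-2g|_g\le C_1s$.

Let $u$ be a disc in $D$ with $u(0)=q$, and put $\sigma=s\circ u$. On the set $\{0<\sigma\le r_0^2\}$, conformality gives $|\nabla\sigma|^2\le4\sigma\lambda$, and (\ref{chain}) gives $|\Delta\sigma-4\lambda|\le2C_1\sigma\lambda$. Hence $\Delta\log\sigma\ge-2C_1\lambda$ there.

Put $\delta=r_0^2|\rho(q)|/B\in(0,r_0^2]$, and define
$$
h(t)=\log t-2t+\tfrac12t^2+\tfrac32\quad(0\le t\le1),\qquad h(t)=0\quad(t\ge1).
$$
Since $h'(t)=(1-t)^2/t$ on $(0,1]$, the function $h$ is nonpositive and of class $C^2$ on $(0,\infty)$. On the set $\{0<\sigma\le\delta\}$ we have
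$$
\Delta\big(h(\sigma/\delta)\big)=\Delta\log\sigma+\Big(\frac\sigma\delta-2\Big)\frac{\Delta\sigma}{\delta}+\frac{|\nabla\sigma|^2}{\delta^2}\ge-\frac{C_2}{\delta}\lambda.
$$
Choose $A$ such that $2A\Hess|x|^2\ge C_2\,g$ on $x^{-1}(2\B^n)$. By (\ref{chain}), the function $h(\sigma/\delta)+(A/\delta)|x|^2\circ u$ is subharmonic on $u^{-1}(U)$; at the zeros of $\sigma$ it tends to $-\infty$. Since $\rho-\varepsilon|x|^2$ is MPSH on $D\cap U$, the negative function
$$
\varphi=h(\sigma/\delta)+\frac{A}{\varepsilon\delta}\,\rho\circ u
$$
is subharmonic on $u^{-1}(U)$. On $\{\sigma>\delta\}$ it is a positive multiple of $\rho\circ u$. These two open sets cover $\D$, so $\varphi$ is subharmonic on $\D$.

As $\zeta\to0$ we have $\sigma(\zeta)/|\zeta|^2\to\lambda(0)$. Thus $\varphi-\log|\zeta|^2$ is bounded above near $0$ and extends to a subharmonic function on $\D$, which is nonpositive by the maximum principle. Also $\limsup_{\zeta\to0,\,\zeta\ne0}\rho(u(\zeta))=\rho(q)$, because $\rho\circ u$ is subharmonic. Letting $\zeta\to0$ we obtain
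$$
\log\frac{\lambda(0)}{\delta}\le\frac{A|\rho(q)|}{\varepsilon\delta}=\frac{AB}{\varepsilon r_0^2}.
$$
Hence $\lambda(0)\le(r_0^2/B)\,e^{AB/(\varepsilon r_0^2)}|\rho(q)|$, and the theorem follows from the definition of $F_D$.
\end{proof}

\end{document}
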